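# Classification of the dyadic wavelet representations of the Cuntz algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite two-channel orthogonal filter bank defines a representation of the Cuntz algebra $\mathcal O_2$ on $L^2(\mathbb T)$. Jorgensen's theorem states that these representations are generically irreducible and generically inequivalent. We classify them completely, for all filter lengths and with no genericity assumption. The representation is irreducible exactly when the filter is not the Haar filter and its support lies in no proper arithmetic progression. In general the irreducible summands are indexed by cycles of the doubling map. The representation determines the filter up to translation and reflection, apart from one explicit family. We also show that at larger scales irreducible summands can have high multiplicity.

## 1. Introduction

A *filter of scale $N$* is a vector $m=(m_0,\dots,m_{N-1})$ of Laurent polynomials such that $N^{-1/2}\big(m_j(e^{2\pi ik/N}z)\big)_{j,k}$ is unitary for all $z\in\mathbb T$. Equivalently, $m_i(z)=\sum_{l=0}^{N-1}A_{il}(z^N)z^l$ for a unitary Laurent polynomial loop $A$. The operators
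$$S_if(z)=m_i(z)f(z^N)$$
satisfy $S_i^*S_j=\delta_{ij}$ and $\sum_iS_iS_i^*=1$. They define the *wavelet representation* $\pi_m$ of $\mathcal O_N$ on $H=L^2(\mathbb T)$.

A closed subspace $F$ is *co-invariant* if it is invariant under all $S_i^*$. We write $[F]$ for the closed span of the spaces $S_IF$, where $S_I=S_{i_1}\cdots S_{i_k}$, and call $F$ *cyclic* if $[F]=H$.

### Previous results

- Bratteli and Jorgensen [BJ1] decomposed the representations given by monomial filters.
- Bratteli, Evans and Jorgensen [BEJ] showed that the commutant of $\pi_m$ is finite-dimensional, and classified the real dyadic low-pass filters of length four. Loops of degree one are treated in [BJ2].
- The papers [BJKW], [DKS] and [Kr] reduce irreducibility and equivalence, for any one given filter, to a finite-dimensional problem.
- For arbitrary length, the strongest statement I know is Jorgensen's [J1]: $\pi_m$ is irreducible for generic $m$, and generic pairs are inequivalent.

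Theorem 6.7(a) of [J1] asserts more, namely that $\pi_m$ is irreducible whenever $A$ has no diagonal corner (see also [J2]). This is false. The loop
$$A(z)=\tfrac1{\sqrt2}\begin{pmatrix}1&z\\ z^3&-z^4\end{pmatrix},\qquad m=\tfrac1{\sqrt2}\,(1+z^3,\ z^6-z^9),$$
has no such corner, yet the functions of $z^3$ form a reducing subspace.

### New results

Until Section 5 we take $N=2$. Conjugation by $z^k$ replaces $m$ by $z^km$, so we normalize
$$m(z)=\sum_{l=0}^Dc_lz^l,\qquad c_l=(c_{0,l},c_{1,l})\in\mathbb C^2,\qquad c_0\ne0\neq c_D .$$
Put $\Sigma=\{l:c_l\ne0\}$ and $p=\gcd\Sigma$. We will see that $D$ and $p$ are odd.

Call $m$ *monomial* if $\Sigma=\{0,D\}$. Up to a constant unitary matrix, these are the Haar filter ($D=1$) and its stretched versions.

Let $e_k=z^{-k}$ and $K=\operatorname{span}\{e_1,\dots,e_{D-1}\}$. For $\Delta\subset\mathbb Z$, let $H_\Delta$ be the closed span of $\{e_k:k\in\Delta\}$, and put $K_\Delta=K\cap H_\Delta$. Call $\Delta$ *admissible* if $\Delta+p=\Delta$ and $k\in\Delta\iff2k\in\Delta$.

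**Theorem 1.** *The representation $\pi_m$ is irreducible if and only if $p=1$ and $D>1$. If $m$ is not monomial, then:*

1. *The reducing subspaces of $\pi_m$ are exactly the $H_\Delta$ with $\Delta$ admissible. Thus $\pi_m$ is a sum of mutually inequivalent irreducible representations, one for each orbit of multiplication by $2$ on $\mathbb Z/p$.*
2. *The co-invariant subspaces of $K$ are exactly the $K_\Delta$ with $\Delta$ admissible.*
3. *$K$ is the smallest cyclic co-invariant subspace of $H$.*

For a non-monomial filter of length $D+1=2g$, the minimal subspace therefore has dimension $2g-2$. This corrects the generic value $2g$ in [J1, Theorem 8.2].

To compare summands of different representations, let $\mu=\sum c_lz^l$ be a *primitive* filter, meaning that $p=1$ and $D>1$. Let $C\subset\mathbb R/\mathbb Z$ be a periodic orbit of $x\mapsto2x$, and let $\Lambda_C\subset\mathbb Q$ be its preimage. Define $\pi_{\mu,C}$ on $\ell^2(\Lambda_C)$ by
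$$S_ie_x=\sum_lc_{i,l}\,e_{2x-l}.$$
If $r$ is odd and $rC=\{0\}$, the map $e_x\mapsto e_{rx}$ identifies $\pi_{\mu,C}$ with a subrepresentation of $\pi_{\mu(z^r)}$. Theorem 1 says that every $\pi_{\mu,C}$ is irreducible and that
$$\pi_{\mu(z^p)}=\bigoplus_{pC=\{0\}}\pi_{\mu,C}.$$

The *reflection* of $\mu$ is $\tilde\mu(z)=z^D\mu(1/z)$. The map $e_x\mapsto e_{D-x}$ gives $\pi_{\mu,C}\cong\pi_{\tilde\mu,-C}$.

Call $\mu$ *exceptional* if $\Sigma=\{0,1,D-1,D\}$ and $D=2^j+1$ for some $j\ge1$. In that case we define, for $|\lambda|=1$, the filter
$$\mu_\lambda=\lambda c_0+c_1z+c_{D-1}z^{D-1}+\bar\lambda c_Dz^D .$$

**Theorem 2.** *We have $\pi_{\mu,C}\cong\pi_{\mu',C'}$ if and only if, after possibly replacing $(\mu',C')$ by $(\tilde\mu',-C')$, we have $C'=C$ and one of the following holds:*

1. *$\mu'=\omega\mu$ with $\omega^{|C|}=1$;*
2. *$C=\{0\}$, $\mu$ is exceptional, and $\mu'=\mu_\lambda$ for some $\lambda$.*

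**Corollary 3.** *For any two normalized dyadic filters, $\pi_m\cong\pi_{m'}$ if and only if one of $m',\tilde m'$ equals $m$, or $m$ is exceptional and one of $m',\tilde m'$ equals some $m_\lambda$.*

**Corollary 4.** *Whenever $\pi_m$ is irreducible, so is its restriction to the UHF subalgebra generated by the $S_IS_J^*$ with $|I|=|J|$. This applies to every filter with an orthonormal scaling function other than the Haar filter. In particular it applies to all Daubechies filters of length at least four.*

For $N\ge3$ we do not obtain a classification. Section 5 shows that multiplicity-freeness, asserted for all $N$ in [J1], fails for every $N\ge4$. It also gives a proof of generic irreducibility for all $N$ that does not rely on [J1, Theorem 6.7].

## 2. Preliminaries

### Co-invariant subspaces

If $F$ is co-invariant, then $[F]$ is reducing, and the projections $\sum_{|I|=k}S_IP_FS_I^*$ increase to the projection onto $[F]$. The next lemma holds for every representation of $\mathcal O_N$. It is essentially from [DKS], and we include a proof.

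**Lemma 5.**

(a) *If $K_0$ is finite-dimensional, co-invariant and cyclic, then $[F]=[F\cap K_0]$ for every co-invariant $F$.*

(b) *Let $E,E'$ be minimal nonzero finite-dimensional co-invariant subspaces of two representations. The representations on $[E]$ and $[E']$ are equivalent if and only if some unitary $X:E\to E'$ intertwines the operators $S_i^*$.*

*Proof.* (a) Let $Q$ be the projection onto $[F\cap K_0]^\perp$. It commutes with the representation. Suppose a unit vector $f\in F$ has $\|Qf\|^2=2c>0$. Summing over words of length $k$ gives
$$\sum\|S_I^*f\|^2=1,\qquad\sum\|QS_I^*f\|^2=2c,\qquad\sum\operatorname{dist}(S_I^*f,K_0)^2\xrightarrow[k\to\infty]{}0 .$$
So for every $R>0$ there is a unit vector $g\in F$, proportional to some $S_I^*f$, with $\|Qg\|^2-R\operatorname{dist}(g,K_0)^2>c$. Let $R\to\infty$. A limit point of these vectors lies in $F\cap K_0$ and is not annihilated by $Q$, a contradiction.

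(b) By (a), every nonzero co-invariant subspace of $[E]$ contains $E$. Hence a unitary intertwiner maps $E$ onto $E'$. Conversely, $X$ extends by $S_If\mapsto S_I'Xf$. ∎

The following result is used only in Corollary 4 and Section 5.

**Fixed-point theorem** ([BJKW, Theorem 5.1]). *Let $K_0,K_0'$ be cyclic co-invariant subspaces for representations $S,S'$ of $\mathcal O_N$. Compression is a linear bijection from the intertwiners onto the fixed points of $Y\mapsto\sum_iP_{K_0'}S_i'YS_i^*|_{K_0}$ in $B(K_0,K_0')$.*

### A normal form

Put $t=z^{-1}$, so that $e_k=t^k$. For a Laurent polynomial $f=\sum f_kt^k$, let $f^*=\sum\bar f_kt^{-k}$. If $f\neq0$, let $\operatorname{bot}f$ and $\operatorname{top}f$ be its least and greatest exponents; their difference is its *width*. For real $x,y$, let $\mathcal P[x,y]=\operatorname{span}\{e_k:x\le k\le y\}$.

Since $S_i^*e_k=\sum_j\bar c_{i,2j-k}e_j$, all sufficiently long words $S_I^*$ send a given $e_k$ into $\mathcal P[0,D]$. So $\mathcal P[0,D]$ is co-invariant and cyclic.

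Multiplying $m$ by a constant unitary matrix does not change $\Sigma$, the co-invariant subspaces or the reducing subspaces. The identity $\|m(z)\|^2=2$ gives $c_0\perp c_D$. We may therefore assume that $c_0\in\mathbb C(1,0)$ and $c_D\in\mathbb C(0,1)$.

The determinant of the unitary matrix defining a filter is an odd Laurent polynomial of modulus one, so it is a monomial of odd degree. It follows that $m_1(z)$ is such a monomial times $\overline{m_0(-z)}$. Comparing degrees and adjusting the phase of $m_1$, we get
$$m_1(z)=z^D\,\overline{m_0(-z)},\qquad D=2n+1 .$$

Let $L=\deg m_0$, so $L<D$. The filter is monomial exactly when $L=0$. Otherwise $L$ is odd, because $m_0$ is orthogonal to its even translates.

**In the rest of this section, and in Proposition 8, $m$ is non-monomial and in this normal form.** Write $D=L+2\sigma$, with $1\le\sigma\le n$. Put
$$a(t)=\sum_l\bar c_{0,l}t^l,\qquad\alpha(t)=a(-t),\qquad\beta(t)=\alpha^*(-t),\qquad V_i=S_i^*.$$
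Then $S_0h=\beta(t)h(t^2)$ and $S_1h=t^{-D}\alpha(t)h(t^2)$. For $h\neq0$ this gives
$$\begin{aligned}\operatorname{bot}S_0h&=2\operatorname{bot}h-L,&\operatorname{top}S_0h&=2\operatorname{top}h,\\ \operatorname{bot}S_1h&=2\operatorname{bot}h-D,&\operatorname{top}S_1h&=2\operatorname{top}h-2\sigma .\end{aligned}\tag{1}$$

The adjoints are
$$(V_0f)_j=\sum_{l=0}^La_lf_{2j-l},\qquad(V_1f)_j=\sum_{l=2\sigma}^Db_lf_{2j-l},\qquad b_{D-l}=(-1)^l\bar a_l,$$
and $a_0,a_L,b_{2\sigma},b_D$ are all nonzero. In particular,
$$V_i\,\mathcal P[x,y]\subset\mathcal P\Big[\frac x2+i\sigma,\ \frac{y+L}2+i\sigma\Big],\qquad i=0,1.\tag{2}$$

**Lemma 6.** *The space $K=\mathcal P[1,2n]$ is co-invariant and cyclic. If $\lambda_0\lambda_1\ne0$, then $\lambda_0V_0+\lambda_1V_1$ is invertible on $K$.*

*Proof.* Co-invariance follows from (2).

We have $V_0e_0\in a_0e_0+K$ and $V_1e_0\in K$. Since $e_0=\sum S_iV_ie_0$, the projection $g$ of $e_0$ onto $[K]^\perp$ satisfies $g=a_0S_0g$. As $\sum|a_l|^2=1$ and $a_L\ne0$, we have $|a_0|<1$, so $g=0$. Likewise $V_1e_D\in b_De_D+K$ and $V_0e_D\in K$ give $e_D\in[K]$. Thus $[K]\supset\mathcal P[0,D]$, and $K$ is cyclic.

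Suppose $0\ne f\in K$ is killed by $\lambda_0V_0+\lambda_1V_1$. Then $f=(m_0-\lambda_0\lambda_1^{-1}m_1)\cdot(V_0f)(t^2)$ has width at least $D$. This is impossible in $K$. ∎

### The lattice recursion

We use the standard lattice factorization of a two-channel filter [VH], in the following form. Put $\alpha_L=\alpha$ and $\beta_L=\beta$. For $\ell=L,L-2,\dots,1$, let $\gamma_\ell$ be the coefficient of $t^\ell$ in $\alpha_\ell$ divided by $\overline{\alpha_\ell(0)}$. Put $\rho_\ell=(1+|\gamma_\ell|^2)^{-1/2}$ and
$$\alpha_{\ell-2}=\rho_\ell(\alpha_\ell-\gamma_\ell t^\ell\beta_\ell),\qquad\beta_{\ell-2}=\rho_\ell(\beta_\ell+\bar\gamma_\ell t^{-\ell}\alpha_\ell).\tag{3}$$

The following properties hold by descending induction:

- $\beta_\ell(t)=\alpha_\ell^*(-t)$;
- the vectors $t^x\alpha_\ell$ ($x$ odd) and $t^y\beta_\ell$ ($y$ even) are orthonormal;
- $\alpha_\ell$ is a polynomial of degree at most $\max(\ell,0)$, with $\alpha_\ell(0)\ne0$.

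The first is immediate from (3). The second holds because (3) applies a unitary matrix to each pair $(t^x\alpha_\ell,t^{x+\ell}\beta_\ell)$. For the third, (3) removes the coefficient of $t^\ell$ and gives $\alpha_{\ell-2}(0)=\alpha_\ell(0)/\rho_\ell$. Orthogonality to even translates then excludes a positive even degree.

**Lemma 7.** *For odd $\ell\in[1,L]$ there are polynomials $u_\ell,v_\ell$ of degree less than $(D-\ell)/2$, with $u_\ell(0)\ne0$ and $v_\ell(0)=0$, such that*
$$\beta_\ell=S_0u_\ell+S_1v_\ell,\qquad t^{-D}\alpha_\ell=S_1u_\ell^*-S_0v_\ell^* .$$
*If $q$ is odd and $\ell'\equiv D\pmod q$ for every $\ell'>\ell$ with $\gamma_{\ell'}\ne0$, then $u_\ell$ and $v_\ell$ are polynomials in $t^q$.*

*Proof.* The second identity follows from the first by applying $f\mapsto f^*(-t)$. Start with $u_L=1$ and $v_L=0$. With $h=(D-\ell)/2$, equation (3) gives
$$u_{\ell-2}=\rho_\ell(u_\ell-\bar\gamma_\ell t^hv_\ell^*),\qquad v_{\ell-2}=\rho_\ell(v_\ell+\bar\gamma_\ell t^hu_\ell^*).$$
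Both $t^hu_\ell^*$ and $t^hv_\ell^*$ lie in $\mathcal P[1,h]$, so all the assertions follow by induction. ∎

## 3. Proof of Theorem 1

If $\Delta$ is admissible, then $H_\Delta$ is reducing, because $S_ie_j$ involves only those $e_k$ with $k\equiv2j\pmod p$. So $K_\Delta$ is co-invariant. The main point is the converse.

**Proposition 8.** *Every co-invariant subspace $E\subset K$ equals $K_\Delta$ for some admissible $\Delta$.*

*Proof.* For $1\le x\le2\sigma$, put
$$E_x=E\cap\mathcal P[x,x+L-1].$$
These windows are all the intervals of $L$ consecutive integers in $[1,2n]$.

**Step 1: a lifting property.** By (2), $V_i$ maps $\mathcal P[x,x+L-1]$ into the window starting at $\lceil x/2\rceil+i\sigma$. This map is injective. Indeed, a nonzero Laurent polynomial in $\ker V_i$ has the form $S_{1-i}h$, so it has width at least $L$ by (1). Hence
$$\dim E_x\le\dim E_{\lceil x/2\rceil+i\sigma}.$$
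Summed over all $x$ and $i$, both sides give $2\sum_x\dim E_x$. So every map
$$V_i:E_x\to E_{\lceil x/2\rceil+i\sigma}\tag{4}$$
is bijective, and all the $E_x$ have the same dimension. Combining surjectivity in (4) with injectivity on the whole window, we obtain:

> **(Lifting)** If $f\in K$ has width less than $L$, and $V_if\in E$ for one value of $i$, then $f\in E$.

**Step 2: the set $\Delta$.** Let $\Delta_0(E)$ be the set of $x\in[1,2\sigma]$ such that $f_x\ne0$ for some $f\in E_x$.

For $1\le j\le\sigma$ and $f\in E_{2j}$ we have $(V_0f)_j=a_0f_{2j}$ and $(V_1f)_{j+\sigma}=b_{2\sigma}f_{2j}$. By (4), the numbers $j$, $2j$ and $j+\sigma$ are either all in $\Delta_0(E)$ or all outside it. Thus $\Delta_0(E)=\Delta\cap[1,2\sigma]$, where $\Delta\subset\mathbb Z$ is $\sigma$-periodic and $j\in\Delta\iff2j\in\Delta$.

Let $q$ be the least period of $\Delta$. It divides $\sigma$. It is odd, because if $2h$ is a period then so is $h$.

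Now let $x\in\Delta_0(E)$ be odd, and choose $f\in E_x$ with $f_x\ne0$. For each $i$, (4) provides $g\in E_{x+1}$ with $V_ig=V_if$. Then $f-g$ is a nonzero element of $E\cap\ker V_i\cap\mathcal P[x,x+L]$. By (1), it is a multiple of $t^x\alpha$ if $i=0$, and of $t^{x+L}\beta$ if $i=1$. Therefore
$$t^x\alpha\in E\quad\text{and}\quad t^{x+L}\beta\in E\qquad\text{for all odd }x\in\Delta\cap[1,2\sigma].\tag{5}$$

(A comparison of neighbouring windows also appears in work on the two transition matrices of a single mask, which are a different pair of matrices. See [Ni, §2], following Protasov.)

**Step 3: descending the lattice.** Let $Z=\{k:2k-D\in\Delta\}$, a $q$-periodic set. We prove the following for $\ell=L,L-2,\dots,1$.

- $(A_\ell)$ $t^x\alpha_\ell\in E$ for odd $x\in\Delta\cap[1,2n-\ell]$, and $t^y\beta_\ell\in E$ for even $y\in(\Delta+D)\cap[\ell+1,2n]$.
- $(B_\ell)$ $e_k\in E$ for all $k\in Z$ with $\frac{\ell+1}2\le k\le D-\frac{\ell+1}2$.
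- $(C_\ell)$ If $\ell'\ge\ell$ and $\gamma_{\ell'}\ne0$, then $\ell'\equiv D\pmod q$.

Since $L\equiv D\pmod q$, statement $(C_L)$ holds and $(A_L)$ is (5). Statement $(B_L)$ follows from
$$e_k=V_0(t^{2k}\beta)\quad(n-\sigma<k\le n),\qquad e_k=V_1(t^{2k-D}\alpha)\quad(n<k\le n+\sigma).$$

Assume the three statements for $\ell=2k+1\ge3$. By (3), $(A_\ell)$ and $(C_\ell)$ give all cases of $(A_{\ell-2})$ except $y=2k$ and $x=D-2k$. These two cases arise when $k\in Z$ and when $D-k\in Z$, respectively. The only new cases of $(B_{\ell-2})$ are $e_k$ and $e_{D-k}$.

By Lemma 7 and $(C_\ell)$, the polynomials $u=u_{\ell-2}$ and $v=v_{\ell-2}$ are polynomials in $t^q$, of degree at most $n-k$ in $t$.

*Suppose $k\in Z$.* The vector $f=t^{2k}\beta_{\ell-2}$ lies in $K$ and has width less than $L$. By Lemma 7,
$$V_0f=t^ku,\qquad V_1f=t^kv .$$
Since $v(0)=0$, the vector $V_1f$ is a combination of the $e_j$ with $j\in Z$ and $k<j\le n$. These lie in $E$ by $(B_\ell)$. Lifting gives $f\in E$, and hence $t^ku\in E$. Since $u(0)\ne0$, another use of $(B_\ell)$ gives $e_k\in E$.

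*Suppose $D-k\in Z$.* The vector $f=t^{D-2k}\alpha_{\ell-2}$ lies in $K$ and has width less than $L$. Now
$$V_0f=-t^{D-k}v^*,\qquad V_1f=t^{D-k}u^* .$$
The first is a combination of the $e_j$ with $j\in Z$ and $n<j<D-k$, so it lies in $E$. As before, we get $f\in E$ and then $e_{D-k}\in E$.

This proves $(A_{\ell-2})$ and $(B_{\ell-2})$. For $(C_{\ell-2})$, put $\ell'=\ell-2$ and suppose $\gamma_{\ell'}\ne0$. Then $\operatorname{bot}\beta_{\ell'}=-\ell'$.

Let $x\in[1,2\sigma]$ be odd with $x+\ell'\in\Delta+D$. By $(A_{\ell'})$, the vector $t^{x+\ell'}\beta_{\ell'}$ lies in $E_x$. Its bottom is $x$, so $x\in\Delta$. The odd numbers in $[1,2\sigma]$ represent every residue modulo $q$, so $\Delta+D-\ell'\subset\Delta$. Counting residues gives equality, and thus $q\mid D-\ell'$. This completes the induction.

**Step 4: $\Delta$ is admissible and $K_\Delta\subset E$.** By $(B_1)$ we have $K_Z\subset E$. The definition of $\Delta_0(E)$ and periodicity then give $Z\subset\Delta$. Both sets contain the same number of residues modulo $q$, so $Z=\Delta$.

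Hence $2k-D\in\Delta\iff2k\in\Delta$ for all $k$, which forces $q\mid D$. By $(C_1)$, we now have $\gamma_\ell=0$ unless $q\mid\ell$. Inverting (3) gives
$$\alpha_\ell=\rho_\ell(\alpha_{\ell-2}+\gamma_\ell t^\ell\beta_{\ell-2}),$$
and $\alpha_{-1}$ is constant. So $\alpha$ is a polynomial in $t^q$. Thus $q\mid p$, and $\Delta$ is admissible.

**Step 5: $E=K_\Delta$.** We have $E=K_\Delta\oplus F$, where $F=E\cap K_{\mathbb Z\setminus\Delta}$ is co-invariant. The set $\Delta_0(F)$ lies both in $\Delta$ and in its complement, so it is empty. Hence $F_x\subset F_{x+1}$ for $x<2\sigma$.

By Step 1 applied to $F$, all the $F_x$ coincide, and $V_0$ and $V_1$ are bijections of this space. If the space were nonzero, $V_0-\lambda V_1$ would be singular on it for some $\lambda\ne0$, contrary to Lemma 6. So $F$ contains no nonzero vector of width less than $L$.

Suppose $F\ne0$. Among its nonzero vectors of least width $w$, choose $f$ with least bottom $x\ge1$. Some $V_if$ is nonzero, and by (2) it has width at most $(w+L)/2$. So $w=L$.

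If $x$ is odd, (2) shows that this $V_if$ has width at most $L-1$. If $x$ is even, then $V_0f$ has bottom $x/2<x$ and width at most $L$. Both cases are contradictions, so $F=0$. ∎

*Proof of Theorem 1.* Let $m$ be non-monomial. Part 2 is Proposition 8.

For admissible $\Delta$, the spaces $[K_\Delta]\subset H_\Delta$ and $[K_{\mathbb Z\setminus\Delta}]\subset H_{\mathbb Z\setminus\Delta}$ together span $[K]=H$. So $[K_\Delta]=H_\Delta$. If $F$ is co-invariant, then $F\cap K=K_\Delta$ for an admissible $\Delta$, and $[F]=H_\Delta$ by Lemma 5(a). Taking $F$ reducing gives the list in part 1. Taking $F$ cyclic gives part 3.

The projections onto the spaces $H_\Delta$ commute, so the commutant is abelian and the irreducible summands are inequivalent. There is exactly one summand if and only if $p=1$.

If $m$ is monomial, then $p=D$, so the condition "$p=1$ and $D>1$" fails. In this case $\mathbb Ce_0$ and $\mathbb Ce_D$ are orthogonal co-invariant subspaces. They generate orthogonal reducing subspaces, so $\pi_m$ is reducible. ∎

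## 4. Unitary equivalence

*Proof of Theorem 2.* Suppose $\pi_{\mu,C}\cong\pi_{\mu',C'}$. Choose odd $r,r'$ with $rC=r'C'=\{0\}$ such that $m=\mu(z^r)$ and $m'=\mu'(z^{r'})$ have the same degree $D=2n+1$. In Steps 1–3 the notation of Section 2 refers to $m$, and primes refer to $m'$.

Put $\Delta=r\Lambda_C$, $\Delta'=r'\Lambda_{C'}$, $E=K_\Delta$ and $E'=K_{\Delta'}$. By Theorem 1 and Lemma 5(b), some unitary $X:E\to E'$ intertwines the operators $S_i^*$. We first show that $X$ is diagonal.

**Step 1: matching the normal forms.** Lemma 6 shows that $\lambda_0V_0+\lambda_1V_1$ is invertible on $E$ when $\lambda_0\lambda_1\ne0$. On the other hand, $V_1$ kills $S_0e_k\in E$ for $k\in\Delta\cap(n-\sigma,n]$, and $V_0$ kills $S_1e_k\in E$ for $k\in\Delta\cap(n,n+\sigma]$. Such $k$ exist because $r\mid\sigma$.

In the original coordinates, this says that $v_0S_0^*+v_1S_1^*$ is singular on $E$ exactly when $v\in\mathbb Cc_0\cup\mathbb Cc_D$. So this pair of lines is the same for $m$ and $m'$. Reflection interchanges the two lines. After possibly reflecting $(\mu',C')$, we therefore have
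$$XV_i=\lambda_iV_i'X\quad\text{on }E,\qquad\lambda_0\lambda_1\ne0 .$$

**Step 2: the cut at the midpoint.** For non-integer $\theta$, let $E_{<\theta}$ and $E_{>\theta}$ be spanned by the $e_k\in E$ with $k<\theta$ and $k>\theta$, respectively. For any nonzero $\nu_0,\nu_1$, put
$$Y=\nu_1V_1(\nu_0V_0+\nu_1V_1)^{-1}\quad\text{on }E.$$
We claim that
$$Y^nE=E_{>D/2},\qquad(1-Y)^nE=E_{<D/2}.\tag{6}$$

Write $w\in E$ as $w=\nu_0g+\nu_1h$, where $g=V_0f$, $h=V_1f$ and $f\in E$. Then $Yw=\nu_1h$ and $f=S_0g+S_1h$.

Suppose $h\neq0$ and $\operatorname{bot}h\le n$. By (1), the lowest term of $S_1h$ lies outside $K$, so it must cancel the lowest term of $S_0g$. Hence $\operatorname{bot}g=\operatorname{bot}h-\sigma$. In other words, $Yw\notin E_{>D/2}$ implies $\operatorname{bot}w=\operatorname{bot}Yw-\sigma$. Since bottoms in $E$ are at least $1$, iteration gives $Y^nE\subset E_{>D/2}$.

Similarly, $\operatorname{top}g>n$ forces $\operatorname{top}h=\operatorname{top}g+\sigma$, and so $(1-Y)^nE\subset E_{<D/2}$. The polynomials $y^n$ and $(1-y)^n$ are coprime, so the two ranges span $E$. This proves (6).

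Apply (6) on $E$ with $(\nu_0,\nu_1)=(1,1)$, and on $E'$ with $(\lambda_0,\lambda_1)$. We get $XE_{<D/2}=E'_{<D/2}$.

**Step 3: all cuts.** Let $\Theta$ be the set of non-integers $\theta\in(0,D)$ with $XE_{<\theta}=E'_{<\theta}$. Since $X$ is unitary, this condition is equivalent to $XE_{>\theta}=E'_{>\theta}$.

The vector $V_0e_{2j}$ has bottom $j$, and $V_1e_{2j-D}$ has top $j$. Together with (2), this gives
$$E_{>\theta/2}=V_0E_{>\theta}+E_{>D/2},\qquad E_{<(\theta+D)/2}=V_1E_{<\theta}+E_{<D/2},$$
and likewise for $E'$. So $\Theta$ contains $D/2$ and is stable under $\theta\mapsto\theta/2$ and $\theta\mapsto(\theta+D)/2$. It is therefore dense in $(0,D)$. It follows that $E=E'$ and $Xe_k=\xi_ke_k$ with $|\xi_k|=1$.

The intertwining relation now reads
$$c'_{2j-k}=\xi_k\bar\xi_j\,c_{2j-k}\qquad(j,k\in\Delta\cap(0,D)).$$
Every $l\in\Sigma$ occurs as $2j-k$, since $(l/2,(l+D)/2)$ contains $n\ge r$ consecutive integers. So $\Sigma\subset\Sigma'$, and by symmetry $\Sigma=\Sigma'$. Hence $r=r'$ and $C=C'$.

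Divide all indices by $r$. From now on $c_l,\Sigma,D,L,\sigma,n$ refer to $\mu$, and $\Lambda=\Lambda_C$. We have shown that $c_l'=\chi(l)c_l$ for unimodular numbers $\chi(l)$, and that a unimodular function $\xi$ on $\Lambda\cap(0,D)$ satisfies
$$\xi_{2x-l}=\chi(l)\,\xi_x\qquad\Big(l\in\Sigma,\ x\in\Lambda,\ \frac l2<x<\frac{l+D}2\Big).\tag{7}$$
Conversely, by Lemma 5(b), any solution of (7) for which $\mu'$ is a filter gives an equivalence. It remains to solve (7).

**Step 4: the case $L>1$ or $C\ne\{0\}$.** Comparing $l=0$ with $l=2\sigma$ shows that $\xi_{x+\sigma}/\xi_x$ is constant on $\Lambda\cap(0,D/2)$. Comparing $l=L$ with $l=D$ shows that it is constant on $\Lambda\cap(L/2,D-\sigma)$. These two sets meet, because $\Lambda$ is $1$-periodic and its elements have odd denominators. So
$$\xi_{x+\sigma}=\kappa\,\xi_x\qquad(x\in\Lambda\cap(0,D-\sigma))\tag{8}$$
for a constant $\kappa$. So far we have not used the hypothesis of this step.

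That hypothesis provides some $x\in\Lambda\cap(0,L/2)$, since every nonzero cycle meets $(0,1/2)$. For this $x$,
$$\kappa^2\xi_{2x}=\xi_{2x+2\sigma}=\chi(0)\xi_{x+\sigma}=\kappa\,\xi_{2x},$$
so $\kappa=1$. Extend $\xi$ to a $\sigma$-periodic function on $\Lambda$. Since $D/2>\sigma$, equation (7) then holds for all $x\in\Lambda$.

By (7) with $l=0$, if an even integer $2h$ is a period of $\xi$, then so is $h$. Thus $\xi$ has an odd period $h$, and doubling permutes $\Lambda/h\mathbb Z$. Consequently
$$\xi_{y-l}=\chi(l)\overline{\chi(0)}\,\xi_y\qquad(y\in\Lambda,\ l\in\Sigma).$$
As $\gcd\Sigma=1$, the ratio $\xi_{y+1}/\xi_y$ is constant. By (7) with $l=0$ it equals its own square, so it is $1$.

Hence $\chi$ is a constant $\omega$, and $\xi$ is a function on $C$ with $\xi_{2x}=\omega\xi_x$. Such a function exists exactly when $\omega^{|C|}=1$. This is alternative 1.

**Step 5: the case $L=1$ and $C=\{0\}$.** Here $\sigma=n$ and $\Sigma=\{0,1,D-1,D\}$. Taking $l=x=1$ in (7) gives $\chi(1)=1$.

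Put $\lambda=\chi(0)$ and $\eta_k=\xi_{k+1}/\xi_1$ for $0\le k<2n$. The equations for $l=1$ and $l=0$ say that $\eta_{2k}=\eta_k$ and $\eta_{2k+1}=\lambda\eta_k$. So $\eta_k=\lambda^{s(k)}$, where $s$ is the binary digit sum. The two remaining equations amount to
$$\eta_{k+n}=\kappa\eta_k\quad(0\le k<n),\qquad\chi(D-1)=\lambda\bar\kappa,\qquad\chi(D)=\bar\kappa .$$

If $n$ is a power of $2$ (including $n=1$), these hold for every $\lambda$, with $\kappa=\lambda$. This is alternative 2.

Otherwise let $k$ be the largest power of $2$ below $n$. Then $s(k+n)=s(n)$, so $\kappa\lambda=\eta_{k+n}=\eta_n=\kappa$. Hence $\lambda=\kappa=1$ and $\mu'=\mu$. ∎

*Proof of Corollary 3.* Sufficiency follows from the reflection map and Theorem 2. Suppose $\pi_m\cong\pi_{m'}$.

First let $m=\mu(z^p)$ and $m'=\mu'(z^{p'})$ be non-monomial. The equivalence matches irreducible summands and, by Theorem 2, preserves $|C|$. The cycle lengths add up to $p$ and $p'$, so $p=p'$.

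The summand with $C=\{0\}$ shows, after possibly reflecting $m'$, that $\mu'=\mu$ or $\mu'=\mu_\lambda$. If $p>1$, another summand shows that $\mu'$ or $\tilde\mu'$ is a scalar multiple of $\mu$. It cannot be $\tilde\mu'$, because $c_0\perp c_D$. And $\mu_\lambda$ is a multiple of $\mu$ only when $\lambda=1$. This gives the assertion.

Now let $m$ be monomial, so that $\pi_m$ has a co-invariant line. By Lemma 5(a) and Theorem 1, the minimal co-invariant subspaces of a non-monomial filter are of the form $K_\Delta$. They have dimension at least $2$, since $D\ge3p$ for such a filter. So $m'$ is also monomial.

In the normal form $m=(1,z^D)$, the operator $\Pi=V_0+V_1$ permutes $e_0,\dots,e_D$. The operator $V_0$ is $\Pi$ followed by the projection onto $\mathcal P[0,n]$. So $V_0$ and $V_1$ generate a self-adjoint algebra on $\mathcal P[0,D]$. By Lemma 5(a), $\mathcal P[0,D]$ is then the span of all minimal co-invariant subspaces, and $D$ is an invariant of $\pi_m$.

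The only cycles of $\Pi$ contained in $[0,n]$ or in $[n+1,D]$ are $\{0\}$ and $\{D\}$. So the only co-invariant lines are $\mathbb Ce_0$ and $\mathbb Ce_D$. On them the original pair $(S_0^*,S_1^*)$ has joint eigenvalues $\bar c_0$ and $\bar c_D$. Thus $\{c_0,c_D\}$ is also an invariant, and $m'\in\{m,\tilde m\}$. ∎

*Proof of Corollary 4.* Let $\pi_m$ be irreducible, and let $\Phi(Y)=\sum_iP_KS_iYS_i^*|_K$ on $B(K)$. By Corollary 3, $\pi_{\omega m}\not\cong\pi_m$ for unimodular $\omega\ne1$. By the fixed-point theorem, $1$ is the only eigenvalue of modulus one of the contraction $\Phi$, and its eigenspace consists of the scalars. So $\Phi^k$ converges to a projection onto the scalars.

Suppose $X$ commutes with the UHF subalgebra. Then so does $X_k=S_0^{*k}XS_0^k$, and
$$X=\sum_{|I|=k}S_IX_kS_I^*.$$
Hence $P_KXP_K=\Phi^k(P_KX_kP_K)$ for all $k$. Letting $k\to\infty$ shows that $P_KXP_K$ is a scalar $c$. The same argument makes each $P_KX_kP_K$ a scalar, and this scalar is $c$ because $\Phi$ is unital. So $X$ compresses to $c$ on $\bigoplus_{|I|=k}S_IK$ for every $k$. Therefore $X=c$.

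Finally, let $m_0(1)=\sqrt2$, and let $\varphi_m$ be the scaling function with integral $1$. One always has $\|\varphi_m\|_2\le1$ [Da, Lemma 6.2.1]. If $m=\mu(z^p)$, then $\varphi_m(x)=p^{-1}\varphi_\mu(x/p)$, so $\|\varphi_m\|_2^2\le1/p$. Orthonormality of the translates therefore forces $p=1$, and Theorem 1 applies unless $D=1$. ∎

## 5. Larger scales

It is asserted in [J1, §4 and Remark 6.8] that every wavelet representation is multiplicity-free. Theorem 1 and [BJ1] confirm this for $N=2$. It fails for every $N\ge4$; we leave $N=3$ open.

**Proposition 9.** *If $N\ge d^2$, some filter of scale $N$ has an irreducible summand of multiplicity at least $d$.*

*Proof.* Let $\zeta=e^{2\pi i/d}$. Consider the unitary $d\times d$ loop
$$G_{jk}(z)=d^{-1/2}\zeta^{jk}z^{dj+k},\qquad0\le j,k<d.$$
Take the $d^2$ functions
$$m_{jl}(z)=\sqrt d\,\big(G(z)G(z^N)^*\big)_{jl}=\sum_k\zeta^{jk}\,\overline{G_{lk}(z^N)}\,z^{dj+k},$$
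together with the monomials $z^s$ for $d^2\le s<N$. The associated loop is block diagonal, with unitary blocks $\big(\zeta^{jk}\overline{G_{lk}}\big)_{l,k}$ and an identity block. So these functions form a filter.

The identity $G(z)=\big(G(z)G(z^N)^*\big)G(z^N)$ reads $G_{jk}=d^{-1/2}\sum_lS_{jl}G_{lk}$. Hence
$$S_{j'l}^*G_{jk}=d^{-1/2}\delta_{jj'}G_{lk},$$
and the remaining adjoints kill $G_{jk}$.

So the $d$ spaces $E^{(k)}=\operatorname{span}\{G_{jk}:0\le j<d\}$ are mutually orthogonal minimal co-invariant subspaces. The adjoints act on each by the same matrices in the orthonormal basis $(\sqrt d\,G_{jk})_j$. By Lemma 5, the spaces $[E^{(k)}]$ carry $d$ orthogonal copies of one irreducible representation. ∎

Jorgensen's generic statement nevertheless holds at every scale. Since his proof uses [J1, Theorem 6.7], we give an independent one. Every polynomial loop of degree at most $g-1$ has the form below [J1, Lemma 5.1].

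**Proposition 10.** *Consider the loops*
$$A(z)=U\prod_{j=1}^{g-1}(1-Q_j+zQ_j),$$
*where $U\in\mathrm U(N)$ and the projections $Q_j$ have fixed ranks, not all in $\{0,N\}$. Then $\pi_m$ is irreducible outside a proper real-algebraic subset of the parameter manifold, and this subset has measure zero.*

*Proof.* The space $\mathcal P[0,(gN-1)/(N-1)]$ is co-invariant and cyclic for all these filters [J1, §5]. By the fixed-point theorem, reducibility is the vanishing of certain minors that are polynomial in the parameters. The parameter manifold is connected and real-analytic, so it suffices to find one irreducible example.

Take $U$ with no zero entries, and let $UQ_jU^*$ project onto an initial set of coordinates. Then $A=\operatorname{diag}(z^{n_i})U$ with $n_0\ne n_{N-1}$. Each $S_i^*e_k$ is a nonzero multiple of $e_{\tau_i(k)}$, where $\tau_i(k)=\lceil k/N\rceil+n_i$.

We claim that any two integers are merged by some composition of the $\tau_i$. Distances greater than $1$ strictly decrease, so it suffices to treat $k$ and $k+1$. These are merged by every $\tau_i$ unless $N\mid k$. If $N\mid k$, they remain adjacent, and
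$$\tau_i(k)-k_i=\frac{k-k_i}{N},\qquad\text{where }k_i=\frac{Nn_i}{N-1}.$$
So if no iterate of $\tau_i$ merges them, the integer $(N-1)(k-k_i)$ is divisible by every power of $N$, and $k=k_i$. This cannot hold for both $i=0$ and $i=N-1$, which proves the claim.

By Lemma 5(a), a nonzero reducing subspace contains a nonzero Laurent polynomial. Applying adjoints that do not kill it, we reduce its width to at most $1$. If two terms remain, follow a merging word up to the step at which they merge; until then both terms survive. At that step every $S_i^*$ gives a multiple of a monomial, and one of these is nonzero.

So every nonzero reducing subspace contains some $e_k$. By the claim, any two such subspaces contain a common monomial. Hence the example is irreducible. ∎
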